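# Linear theories of global fields, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Fehm and Touchard on global fields viewed as vector spaces with absolute values. The positive results on full theories come from one explicit rule for eliminating a quantifier. The lower bounds come from two exact formulas for multiplication.

## 1. The theorems

Let $k$ be a global field. For a field $K\supseteq k$ put $\underline K=(K,+,0,1,(\cdot_\lambda)_{\lambda\in k})$, where $\cdot_\lambda$ is multiplication by $\lambda$. For a place $p$ of $k$, define on $k$ and on its completion $\hat k_p$ the relations

$$L_p(x,y)\iff |x|_p\le |y|_p,\qquad M_p(x,y,z)\iff |xy|_p=|z|_p .$$

We write $\mathrm{Th}_\exists$ for the existential theory.

**Theorem A.** *Let $p$ be a place of $k$.*

*(a) If $p$ is finite, then $\mathrm{Th}(\underline k,L_p,M_p)=\mathrm{Th}(\underline{\hat k}_p,L_p,M_p)$, and this theory is decidable.*

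*(b) If $p$ is real, then $\mathrm{Th}(\underline k,L_p)=\mathrm{Th}(\underline{\hat k}_p,L_p)$, and this theory is decidable. The theory $\mathrm{Th}(\underline k,L_p,M_p)$ is undecidable and differs from $\mathrm{Th}(\underline{\hat k}_p,L_p,M_p)$. Moreover, $\mathrm{Th}_\exists(\underline k,L_p,M_p)$ is Turing-equivalent to $\mathrm{Th}_\exists(k,+,\cdot)$.*

*(c) If $p$ is complex, then $\mathrm{Th}(k,+,L_p)$ is undecidable and differs from $\mathrm{Th}(\hat k_p,+,L_p)$. View $k$ inside $\hat k_p=\mathbb C$. If $k\cap\mathbb Ri=\{0\}$, then $\mathrm{Th}_\exists(\underline k,L_p)$ is decidable. Otherwise it is Turing-equivalent to $\mathrm{Th}_\exists(k\cap\mathbb R,+,\cdot)$.*

**Theorem B.** *Let $S_1\subseteq S_0$ be sets of places of $k$. Then $\mathrm{Th}(\underline k,(L_p)_{p\in S_0},(M_p)_{p\in S_1})$ is decidable if and only if $S_0$ contains no complex place and $S_1$ contains no infinite place.*

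**Conventions.** Scalars and places are coded in the usual way. Thus the field operations, equality of places, normalized valuations $v_p$, sizes of residue fields, and signs at real places are computable.

"Decidable" means that an algorithm determines the truth of any given sentence of the language. If $S_0$ or $S_1$ is not computable, neither is the language, so the input must be assumed to belong to it. One algorithm will serve for all admissible $S_0,S_1$.

### Previous work

Theorems A and B are Theorems 1.1 and 1.2 of Fehm and Touchard [FT]. Earlier, van den Dries [D] proved quantifier elimination for ordered and valued vector spaces, which covers one non-complex place without $M_p$. Weispfenning [W] gave explicit elimination procedures for linear formulas.

The only full proof I know is that of [FT]; I have not been able to search the later literature. Its decidability argument has five stages:

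1. Axiomatize valued vector spaces and eliminate quantifiers using saturated models.
2. Add addition of values by resplendent relative quantifier elimination.
3. Pass to a one-sorted language by a bi-interpretation.
4. Import the ordered case from [D] through further interpretations.
5. Combine the places by a model-completeness argument using approximation on affine subspaces.

### What is new

* All five stages are replaced by one equivalence, (2) below, checked directly in the field. Its local input is a count of residue classes. It treats finite places, real places, families and completions together. It also proves slightly more, since it allows comparisons such as $v_p(x)=v_{p'}(y)$ between different finite places.
* At a complex place, [FT] defines multiplication by an $\epsilon$-approximation argument for the full theory, and by a separate construction with quadratic identities for the existential theory. Here the single exact formula (6) does both jobs.

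The underlying techniques are classical. Splitting according to the position of a variable relative to finitely many points is standard in linear elimination (compare [D, W]), and (6) is the intercept theorem. Section 4 follows the ideas of [FT], with full proofs. The axiomatizations and model-completeness results of [FT] are not part of Theorems A and B, and are neither used nor reproved here.

### Results used

* **Weak approximation** [AW]. If $p_1,\dots,p_r$ are distinct places of a field, and $U_j$ is a nonempty $p_j$-open subset of that field for each $j$, then $\bigcap_jU_j\neq\emptyset$.
* **Presburger** [P]. The theory of $(\mathbb Z,+,<,0,1)$ is decidable.
* **Tarski** [T]. The theory of the ordered field $\mathbb R$, with constants for the real algebraic numbers, is decidable.
* **J. Robinson** [R]. The theory of every number field is undecidable.
* **Siegel** [S]. Every totally positive element of a number field is a sum of four squares in that field.

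The first four are also used in [FT]. The fifth replaces their citation of the existential definability of orderings.

## 2. Eliminating a quantifier

Fix a finite nonempty set $S$ of non-complex places. Let $K=k$. If $S=\{p\}$, we also allow $K=\hat k_p$. Consider the two-sorted structure consisting of

* $\underline K$, with the ordering $<_p$ for each real $p\in S$;
* $\Gamma=(\mathbb Z\cup\{\infty\},+,<)$, with a constant for each element;
* the map $v_p\colon K\to\Gamma$ for each finite $p\in S$.

The theory of $\Gamma$ is decidable by Presburger's theorem, treating $\infty$ by case distinction. Our predicates are definable in the two-sorted structure:

$$
\begin{aligned}
L_p(x,y)&\iff v_p(x)\ge v_p(y) &&(p\text{ finite}),\\
M_p(x,y,z)&\iff v_p(x)+v_p(y)=v_p(z) &&(p\text{ finite}),\\
L_p(x,y)&\iff (-y\le_p x\le_p y)\vee(y\le_p x\le_p -y) &&(p\text{ real}).
\end{aligned}\tag{1}
$$

Let $a=(a_1,\dots,a_n)\in K^n$ with $n\geq1$. The *$p$-pattern* of an element $x\in K\setminus\{a_1,\dots,a_n\}$ is

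$$\big(v_p(x-a_i)\big)_i\in\mathbb Z^n\quad(p\text{ finite}),\qquad \big(\operatorname{sign}_p(x-a_i)\big)_i\in\{+,-\}^n\quad(p\text{ real}).$$

Let $U_p(a,c)$ be the set of those $x$ whose $p$-pattern is $c$. It is $p$-open, because valuation and sign are locally constant away from $0$.

**Lemma 1.** *The condition $U_p(a,c)\neq\emptyset$ is expressed by an explicit quantifier-free formula, the same for $k$ and $\hat k_p$. For real $p$ there is one formula for each sign vector $c$. For finite $p$ the $c_i$ are variables ranging over $\mathbb Z$.*

*Proof.* If $p$ is real, the order is dense without endpoints. So the condition is that $a_i<_pa_j$ whenever $c_i=+$ and $c_j=-$.

Let $p$ be finite, put $v=v_p$, and let $q$ be the size of the residue field, which is the same for $k$ and $\hat k_p$. Choose $m$ such that $\gamma=c_m$ is maximal, and put $I=\{i:c_i=\gamma\}$. Then $U_p(a,c)$ lies in the ball $B=\{x:v(x-a_m)\ge\gamma\}$. For $x\in B$, the ultrametric inequality gives

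$$\min\{v(x-a_i),\gamma\}=\min\{v(a_m-a_i),\gamma\}.$$

So the following condition is necessary:

> (i) $\min\{v(a_m-a_i),\gamma\}=c_i$ for all $i$.

Assume (i). For $i\notin I$, every $x\in B$ satisfies $v(x-a_i)=c_i$. For $i\in I$ we have $a_i\in B$, and the requirement $v(x-a_i)=\gamma$ removes from $B$ exactly the class of $a_i$ modulo the subgroup $\{y:v(y)>\gamma\}$. The ball $B$ consists of $q$ such classes. Hence some class survives if and only if

> (ii) there is no $q$-element set $J\subseteq I$ with $v(a_i-a_j)=\gamma$ for all distinct $i,j\in J$.

A case distinction over the finitely many possible $m$ and $I$ turns "(i) and (ii)" into the required formula. ∎

**Proposition 2.** *Every formula of the two-sorted language can be converted, effectively and uniformly in $S$, into an equivalent formula without quantifiers over $K$. If $S=\{p\}$, the conversion is the same for $k$ and $\hat k_p$.*

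*Proof.* Working from the inside out, it suffices to treat $\exists x\,\varphi(x)$, where $x$ ranges over $K$ and $\varphi$ has no quantifiers over $K$. The formula $\varphi$ may have quantifiers over $\Gamma$, and other free variables of either sort.

Terms of sort $K$ are affine $k$-linear expressions and contain no $\Gamma$-variables. Write all equations and inequalities of sort $K$ with one side $0$, and collect terms. A term in which $x$ survives has the form $\lambda(x-a)$, where $\lambda\in k^\times$ and $a$ is a term without $x$. We remove $\lambda$ using its signs and the identity $v_p(\lambda(x-a))=v_p(\lambda)+v_p(x-a)$. So we may assume that $x$ occurs only in expressions

$$x=a_i,\qquad x<_pa_i,\qquad x>_pa_i,\qquad v_p(x-a_i),$$

where $a_1,\dots,a_n$ are terms without $x$ and $n\geq 1$.

For a family of patterns $c=(c_p)_{p\in S}$, form $\varphi^c$ from $\varphi$ by replacing

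* each $x=a_i$ by "false";
* each $x<_pa_i$ or $x>_pa_i$ by the truth value prescribed by the sign $c_{p,i}$;
* each $v_p(x-a_i)$ by $c_{p,i}$, regarded as a new $\Gamma$-variable.

Then $\varphi^c$ does not contain $x$, and it is equivalent to $\varphi(x)$ whenever $x\in\bigcap_{p\in S}U_p(a,c_p)$.

Every $x\notin\{a_1,\dots,a_n\}$ lies in such an intersection. Moreover, the intersection is nonempty if and only if each $U_p(a,c_p)$ is nonempty. This is weak approximation if $K=k$, and is trivial if $S=\{p\}$. Therefore

$$
\boxed{\ \exists x\,\varphi(x)\iff\bigvee_{i=1}^n\varphi(a_i)\ \vee\ \exists c\,\Big(\varphi^c\wedge\bigwedge_{p\in S}U_p(a,c_p)\neq\emptyset\Big).\ }\tag{2}
$$

Here $\exists c$ stands for a finite disjunction over the signs, followed by quantifiers over $\Gamma\setminus\{\infty\}$ for the values. By Lemma 1, the right side needs no quantifier over $K$. It is the same formula for both choices of $K$. ∎

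**Consequences.** Take a sentence about $\underline k$ that uses $L_p$ only for non-complex $p$ and $M_p$ only for finite $p$. Choose $S$ containing the finitely many places it mentions, and apply (1) and Proposition 2.

In the resulting sentence, every term of sort $K$ denotes an explicit element of $k$. Evaluating the equalities, signs and valuations of these elements leaves a sentence about $\Gamma$, which we can decide. If $S=\{p\}$, we reach the same sentence about $\Gamma$ from $k$ and from $\hat k_p$.

This proves **A(a)**, the **first sentence of A(b)**, and the **"if" direction of B**.

## 3. Defining multiplication

From now on $p$ is infinite. Thus $k$ is a number field, which we embed in $\mathbb C$ using $p$. We drop the index $p$ and put $k_0=k\cap\mathbb R$.

### Real places

Here $k_0=k$, and

$$xy=z\iff M(x,y,z)\wedge M(x,\,y+1,\,z+x).\tag{3}$$

The forward implication is clear. Conversely, subtracting $(xy)^2=z^2$ from $(xy+x)^2=(z+x)^2$ gives $x(xy-z)=0$. If $x\ne0$ we are done. If $x=0$, then $|z|=|xy|=0$.

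### Complex places

Here $k$ is dense in $\mathbb C$, since it contains $\mathbb Q+\mathbb Qw$ for some non-real $w$. Put $\langle u,v\rangle=\operatorname{Re}(u\bar v)$. Since

$$4\langle u,v\rangle=|u+v|^2-|u-v|^2,$$

the sign of $\langle u,v\rangle$ can be expressed without quantifiers using $+$, $-$ and $L$.

Write $u\parallel v$ if $u$ and $v$ are linearly dependent over $\mathbb R$. This relation is definable in $k$, because

$$u\nparallel v\iff\exists s,t\ \big(\langle s,u\rangle>0\wedge\langle s,v\rangle>0\wedge\langle t,u\rangle>0\wedge\langle t,v\rangle<0\big).\tag{4}$$

Indeed, if $u,v$ are independent, then $t\mapsto(\langle t,u\rangle,\langle t,v\rangle)$ is a linear isomorphism $\mathbb C\to\mathbb R^2$, so the image of $k$ meets every open quadrant. If $u=0$, the right side fails. If $v=ru$ with $r$ real, it would force both $r>0$ and $r<0$.

If $k$ contains a nonzero $\alpha\in\mathbb Ri$, then multiplication by $\alpha$ turns lines through a right angle. In that case we also have a quantifier-free definition in $(\underline k,L)$:

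$$u\parallel v\iff\langle\alpha u,v\rangle=0.\tag{5}$$

Now $k_0$ is defined by $x\parallel1$, and for $x,y,z\in k_0$ we have

$$xy=z\iff\exists w,t\ \big(w\nparallel1\ \wedge\ t\parallel w\ \wedge\ (t+x)\parallel(w+1)\ \wedge\ (t+z)\parallel(w+y)\big).\tag{6}$$

If $xy=z$, take any $w\in k\setminus\mathbb R$ and $t=xw$. Conversely, the first two conditions say that $w,1$ is an $\mathbb R$-basis of $\mathbb C$ and that $t=rw$ with $r$ real. In this basis, the third says that $(r,x)$ is proportional to $(1,1)$, so $r=x$. The fourth says that $(r,z)$ is proportional to $(1,y)$, so $z=xy$.

### Consequences

*Full theories.* The number field $(k_0,+,\cdot)$ is definable in $(\underline k,L,M)$ in the real case, by (3). It is definable in $(k,+,1,L)$ in the complex case, by (4) and (6), since subtraction is definable from addition. By Robinson's theorem, both structures have undecidable theories.

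In the complex case the constant $1$ can be dropped. For every $e\in k^\times$, the map $x\mapsto ex$ is an automorphism of $(k,+,L)$. So a sentence $\psi(1)$ holds if and only if $\exists e\,(e+e\ne e\wedge\psi(e))$ holds. Hence $\mathrm{Th}(k,+,L)$ is undecidable.

The corresponding theories of the completions $\mathbb R$ and $\mathbb C=\mathbb R^2$ are decidable by Tarski's theorem, so they differ from those of $k$. This proves the **remaining claims about full theories in A(b) and A(c)**.

It also proves the **"only if" direction of B**. If the condition there fails, then $S_0$ contains a complex place or $S_1\subseteq S_0$ contains a real place, so the structure has one of these undecidable reducts.

*Existential theories.* By naming all products with new variables, any existential sentence about $(k_0,+,\cdot)$ can be written so that multiplication occurs only in unnegated conditions $xy=z$. In the real case, substitute (3). In the complex case with $k\cap\mathbb Ri\neq\{0\}$, restrict the variables by $x\parallel1$, substitute (6), and express $\parallel$ by (5). The result is existential in both cases.

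Thus $\mathrm{Th}_\exists(k_0,+,\cdot)$ reduces to $\mathrm{Th}_\exists(\underline k,L,M)$ in the first case, and to $\mathrm{Th}_\exists(\underline k,L)$ in the second.

## 4. Upper bounds for existential theories

It remains to prove the converse reductions and the decidable case of A(c). One lemma gives both reductions.

**Lemma 3.** *For every number field $k\subseteq\mathbb C$, the theory $\mathrm{Th}_\exists(\underline k,L,M)$ reduces to $\mathrm{Th}_\exists(k_0,+,\cdot)$.*

*Proof.* Fix a basis of $k$ over $k_0$. Let $F\subseteq\mathbb R$ be the number field generated over $k_0$ by the real and imaginary parts of the basis elements.

We first prove the well-known fact that the ordering of $F$ is existentially definable. Let $\sigma$ range over the real embeddings of $F$ other than the inclusion. By weak approximation, fix $b\in F$ with $b>0$ and $\sigma(b)<0$ for all $\sigma$. Then for $f\in F$,

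$$f\ge0\iff\exists y_1,\dots,y_8\in F\quad f=(y_1^2+\dots+y_4^2)+b\,(y_5^2+\dots+y_8^2).\tag{7}$$

The backward implication and the case $f=0$ are clear. If $f>0$, weak approximation gives $t\in F$ with $0<t<f/b$ and $\sigma(t)>\max\{0,\sigma(f/b)\}$ for all $\sigma$. Then $f-bt$ and $t$ are totally positive, and Siegel's theorem gives (7).

Now take an existential sentence about $(\underline k,L,M)$, with negations only in front of atomic formulas. Replace each variable by its coordinates over $k_0$. For each term $t$, the quantity $|t|^2$ is a polynomial over $F$ in these coordinates. Reading $s=t$ as $|s-t|^2=0$, every atomic formula becomes $f=0$ or $f\ge0$ for a polynomial $f$ over $F$.

Replace $\neg(f\ge0)$ by $f\ne0\wedge-f\ge0$, and remove all order conditions by (7). Expand the new variables and all equations in a basis of $F$ over $k_0$. This gives an equivalent existential sentence about the field $k_0$, with parameters.

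Finally, write the parameters as rational polynomials in a fixed generator $\theta$ of $k_0$ over $\mathbb Q$. Replace $\theta$ by an existentially quantified root of its minimal polynomial. This preserves truth, because every such root in $k_0$ is the image of $\theta$ under an automorphism of $k_0$. After clearing denominators and moving negative terms across, only the constants $0$ and $1$ remain. These have quantifier-free definitions in $(k_0,+,\cdot)$. ∎

Together with Section 3, this proves **both Turing equivalences in Theorem A**.

**Lemma 4.** *If $k\subseteq\mathbb C$ is a number field with $k\not\subseteq\mathbb R$ and $k\cap\mathbb Ri=\{0\}$, then $\mathrm{Th}_\exists(\underline k,L)$ is decidable.*

*Proof.* Suppose $s,t\in k$ are distinct and $|s|=|t|$. Then $(s+t)/(s-t)\in k$ has real part $(|s|^2-|t|^2)/|s-t|^2=0$, so $s=-t$. Hence in $k$,

$$
\begin{aligned}
L(s,t)&\iff s=t\ \vee\ s=-t\ \vee\ |s|<|t|,\\
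\neg L(s,t)&\iff|t|<|s|,\\
s\ne t&\iff|0|<|s-t|.
\end{aligned}
$$

It therefore suffices to decide whether a finite system of $k$-linear equations and strict inequalities $|s|<|t|$ between affine terms is solvable in $k$.

Solve the equations by Gaussian elimination. If they are consistent, substitute their general solution, with $d\geq0$ free parameters, into the inequalities. These now define an open subset of $\mathbb C^d$. Since $k^d$ is dense, this set meets $k^d$ if and only if it is nonempty. Tarski's theorem, applied to real and imaginary parts, decides whether it is nonempty. ∎

This completes the proofs of Theorems A and B.
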